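\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A note on shrinking Ricci solitons on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof, independent of the uniformization
theorem, that gradient shrinking Ricci solitons on closed surfaces
have constant curvature. We write down a function whose critical
points are those of the soliton potential. Lemma \ref{speed} shows
that it has only one critical value, so it is constant.

The result is due to Hamilton \cite[\S10]{Ha}. His proof relies on
uniformization, and so does the later one through the Kazdan--Warner
identity \cite[Proposition 5.21]{CK}. Chen, Lu and Tian \cite{CLT}
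removed this dependence, which was the last obstacle to deducing
uniformization of closed surfaces from the Ricci flow theory of
\cite{Ha}, \cite{Ch1}, \cite{Ch2}. They show that a nontrivial
soliton would have the global form $dr^2+h(r)^2d\theta^2$ with a
radial potential, reduce the soliton equation to an ODE for $h$, and
integrate it from pole to pole using the smoothness conditions at
both ends. The classifications in \cite{BM} and \cite{Ra} also go
through rotationally symmetric coordinates and an ODE. The proof
below needs no normal form for the metric, no ODE analysis and no
integration. Nor does it need the topology of the surface or the
number of critical points of the potential.

We start from a standard fact, in essence that an effective circle
action on a surface has weight $\pm1$ at each fixed point. The
Killing field in its proof is well known
\cite[pp.~241--242]{3CY}. The rigidity of isometries is used at one
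zero of this field in \cite{CLT}, to produce a circle action; here
it serves only to compare two zeros. See also \cite{DM} for related
conditions at the critical sets of Killing potentials. Throughout,
surfaces are connected and $K$ is the Gauss curvature.

\vskip .2cm
\begin{lemma} \label{speed}
Let $f$ and $u$ be smooth functions on a closed surface $(\Sigma,g)$
with $\nabla^2f=ug$. Then $u^2$ takes the same value at all critical
points of $f$.
\end{lemma}

\begin{proof}
Passing to a double cover if necessary, we may assume that $\Sigma$
is oriented. Let $J$ be rotation by $\pi/2$ and let $X=J\nabla f$.
Since $J$ is parallel, $\nabla X=uJ$. This is skew-symmetric, so the
flow $\Phi_t$ of $X$ consists of isometries. If $p$ is a critical
point of $f$, then $\Phi_t$ fixes $p$, and its differential there is
$e^{tu(p)J}$, the rotation by the angle $tu(p)$. An isometry of a
connected manifold is determined by its value and differential at one
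point. Therefore
\[
\{t\in\mathbb{R}:\ \Phi_t=\mathrm{id}\}
=\{t\in\mathbb{R}:\ tu(p)\in2\pi\mathbb{Z}\}.
\]
The left side does not depend on $p$, and the right side determines
$|u(p)|$.
\end{proof}

\vskip .2cm

It remains to extend $u^2$ from the critical set of $f$ to a function
on $\Sigma$ that has no other critical points. The function $G$ below
does this. It is a variant of the energy $(h')^2+h^2$ that underlies
the integration in \cite{CLT}: up to a constant factor it corresponds
to $(h')^2+Kh^2$. The identities (\ref{basic}) and the constancy of
$Ke^f$ are standard (see, for example, \cite[\S2]{BM}).

\begin{proposition} \label{main}
Let $(\Sigma,g)$ be a closed surface with
$R_{ij}=cg_{ij}+\nabla_i\nabla_jf$ for a constant $c>0$ and a smooth
function $f$. Then $f$ is constant and $K\equiv c$.
\end{proposition}

\begin{proof}
As $R_{ij}=Kg_{ij}$, we have $\nabla^2f=ug$ with $u=K-c$. The Ricci
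identity $\nabla^j\nabla_i\nabla_jf=\nabla_i\Delta f+R_{ij}\nabla^jf$
then reads $du=2\,du+K\,df$. Thus
\begin{equation} \label{basic}
du=-K\,df, \qquad d|\nabla f|^2=2u\,df.
\end{equation}
Since $dK=du=-K\,df$, the function $Ke^f$ is constant. At a minimum
of $f$ we have $u\geq0$, that is, $K\geq c$. Hence $K>0$ everywhere.

Set $G=u^2+K|\nabla f|^2$. By (\ref{basic}) the terms $2u\,du$ and
$K\,d|\nabla f|^2$ cancel, which leaves
\begin{equation} \label{key}
dG=|\nabla f|^2\,dK=-K|\nabla f|^2\,df.
\end{equation}
So $G$ attains its maximum and its minimum at critical points of $f$.
At such points $G=u^2$, and Lemma \ref{speed} gives $\max G=\min G$.
Now (\ref{key}) forces $df\equiv0$, whence $u\equiv0$ and $K\equiv c$.
\end{proof}

\vskip .2cm

Lemma \ref{speed} is the step that separates smooth surfaces from
orbifolds, some of which carry nontrivial shrinking solitons
\cite{Ha}, \cite{Ra}. At a cone point $p$ of order $m$ the condition
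for $\Phi_t=\mathrm{id}$ becomes $mtu(p)\in2\pi\mathbb{Z}$, so $u^2$
differs at cone points of different orders.

\vskip .2cm

The formula $dG=|\nabla f|^2\,dK$ uses only the equation
$\nabla^2f=ug$. If the Hessian of $K$ is itself a multiple of $g$, we
may take $f=K$ and get $dG=|\nabla K|^2\,dK$. The last three
sentences of the proof then show in the same way that $K$ is constant.
This recovers, again without uniformization, Calabi's theorem
\cite{Ca} that extremal metrics on closed Riemann surfaces have
constant curvature.

\end{document}
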